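\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\Z{\mathbf{Z}}
\def\N{\mathbf{N}}
\def\E{\mathbf{E}}
\def\Prob{\mathbf{P}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Monochromatic solutions in sparse random sets]{Monochromatic solutions to $x+y=z^2$ in sparse random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Retain each $n\in\N$ independently with probability $\min(1,\lambda n^{-1/3})$. If $\lambda$ is large then, almost surely, every $2$-colouring of the retained integers has infinitely many monochromatic solutions to $x+y=z^2$. If $\lambda$ is small, this is almost surely false. We also show that a $3$-colouring of $\N$ with finitely many monochromatic solutions must use every colour with upper density bounded away from zero. Both results are proved for the general equation $x+y=P(z)$.
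\end{abstract}
\maketitle

\section{Introduction}

Csikv\'ari, Gyarmati and S\'ark\"ozy \cite{cgs} found that the equation $x+y=z^2$ is not partition regular. Green and Lindqvist \cite{gl} then showed that three colours suffice to avoid nontrivial monochromatic solutions, whereas two colours always produce infinitely many. Here we ask how much of $\N$ is really needed for the second assertion.

Fix $P\in\Z[z]$ of degree $d\geq2$ and leading coefficient $a>0$. We assume that $P$ takes an even value, since otherwise the parity colouring avoids $x+y=P(z)$. Call $A\subset\N$ \emph{$2$-Ramsey} if every $2$-colouring of $A$ has monochromatic solutions to $x+y=P(z)$ with $\min(x,y,z)$ arbitrarily large. Let $R=R_\lambda$ contain each $n\in\N$ independently with probability
\[ p(n):=\min(1,\lambda n^{-\alpha}),\qquad \alpha:=\frac1{d+1}.\]

\begin{theorem}\label{main}
There is a constant $\lambda_c=\lambda_c(P)$, with $0<\lambda_c<\infty$, such that $R_\lambda$ is almost surely $2$-Ramsey if $\lambda>\lambda_c$, and almost surely not $2$-Ramsey if $\lambda<\lambda_c$. For small enough $\lambda$ it almost surely has a $2$-colouring with only finitely many monochromatic solutions.
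\end{theorem}

Thus the theorem of Green and Lindqvist holds inside a random set with $O(n^{2/3})$ elements up to $n$, and this order of magnitude is the threshold. Our second result concerns deletions made by an adversary. Let $\delta(P)$ be the infimum of
\[ \limsup_{n\to\infty} n^{-2/d}\,|E\cap[1,n]| \]
over all $E\subset\N$ for which $\N\setminus E$ is not $2$-Ramsey.

\begin{theorem}\label{delete}
We have $0<\delta(P)\leq(1-2^{-1/d})a^{-2/d}$. If $d\geq3$ then $\delta(P)=(1-2^{-1/d})a^{-2/d}$.
\end{theorem}

In particular, if a $3$-colouring of $\N$ has finitely many monochromatic solutions to $x+y=z^2$, then each colour class has upper density at least an absolute positive constant. The exact formula fails for $P(z)=z^2$, as we show in Section \ref{sec2}. We have not determined $\delta(P)$ for quadratic $P$, nor the value of $\lambda_c$.

The two colourings are constructed in Sections \ref{sec2} and \ref{sec3}. The rest of the argument runs as follows. Suppose that a colouring has no large monochromatic solution, and that both colours are common near $M$. We show in Sections \ref{sec5} and \ref{sec6} that most integers below $P(M)/2$ then have one colour, and most of those between $P(M)/2$ and $P(M)$ have the other. We also show that the proportion of exceptions at least doubles on passing from scale $M$ to scale $P(M)/2$. It cannot double for ever, so away from the changes of colour there are no exceptions at all. In Section \ref{sec7} this gives two monochromatic intervals which together contain a solution.

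Let us place this among earlier results. Pach \cite{pach} gave an elementary proof of the Green--Lindqvist theorem which finds a solution in $[N,10^4N^4]$. Liu, Pach and S\'andor \cite{lps} proved that $\N$ is $2$-Ramsey for every $P$ as above. Kim, Liu and Pach \cite{klp} found the correct order of the interval needed, and the correct exponent for the number of monochromatic solutions. All of these results concern colourings of whole intervals. Section \ref{sec5} uses an approximate form of Pach's monotonicity argument, together with the idea from \cite{klp} of composing many differences $P(z)-P(z')$. The blocks in Section \ref{sec2} also come from \cite{klp,pach}.

Ramsey properties of random sets were studied for $x+y=z$ by Graham, R\"odl and Ruci\'nski \cite{grr}, and recently for $xy=z$ in \cite{lmmo}. Those papers use a constant probability on $[1,n]$, a model that we do not treat. Our use of containers follows Nenadov and Steger \cite{ns}.

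\emph{Notation.} Implied constants, and constants called $C_i$ or $K$, depend only on $P$ unless otherwise indicated. The meaning of ``large'' may depend on all the parameters, on the sample $R$, and on the colouring being considered. We write $p(F):=\prod_{n\in F}p(n)$ for a finite set $F$, and $sB$ for the $s$-fold sumset of $B$. The colours are $+$ and $-$. We often use the identity $1-\alpha=d\alpha$.

\section{A 2-colouring after deletions}\label{sec2}

We first prove the upper bound in Theorem \ref{delete}. Take $N_0$ large, put $N_{i+1}:=P(N_i)/2$, and colour the blocks $I_i:=[N_i,N_{i+1})$ alternately. Let $E$ consist, for each $i$, of those $y\in I_{i+2}$ of the form $P(z)-x$ with $1\leq x<N_{i+1}$ and $z\in I_i$.

Consider a monochromatic solution with $N_0\leq x\leq y$ and $z\in I_i$. Then $2N_{i+1}\leq x+y<2N_{i+2}$, and neither $x$ nor $y$ lies in $I_{i+1}$. Hence $y\in I_{i+2}$ and $x<N_{i+1}$, so $y\in E$. Therefore $\N\setminus E$ is not $2$-Ramsey.

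Now let $n\in I_{i+2}$, and write $M=N_{i+1}$ and $n=a(uM)^d$. There are at most $2M$ elements of $E$ below $N_{i+2}$. Those in $[N_{i+2},n]$ have $2^{-1/d}-o(1)\leq z/M\leq\min(u,1)+o(1)$. Consequently
\[ n^{-2/d}|E\cap[1,n]|\leq a^{-2/d}\,\frac{\min(u,1)-2^{-1/d}}{u^2}+o(1).\]
The fraction is largest at $u=1$, and the bound follows.

\emph{Remark.} For $P(z)=z^2$ one can do better. Let $T$ be Massias's set of integers congruent to $1,5,9,13,14,17,21,25,26,29$ or $30$ modulo $32$ (see \cite{los}); no two of these sum to a square. Writing $b\,(m)$ for a residue class, the disjoint sets
\begin{gather*}
1\,(4)\ \cup\ \{10,14,30\}\,(32)\ \cup\ 18\,(128),\\
3\,(4)\ \cup\ 4\,(16)\ \cup\ \{40,56,120\}\,(128)\ \cup\ \{16t:t\in T\}
\end{gather*}
contain no solutions, as one checks modulo $128$ and $512$ respectively. Their densities sum to $\frac{363}{512}$, so $\delta(z^2)\leq\frac{149}{512}<1-2^{-1/2}$.

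\section{A 2-colouring of a random set}\label{sec3}

In this section $\lambda<1$ is small, and we prove the last assertion of Theorem \ref{main}.

Fix $z_0$ such that $P$ is increasing and $2z<P(z)\leq z^{2d}$ for $z\geq z_0$. Only finitely many solutions have $z<z_0$, and we ignore them. Let $\Gamma$ be the graph on $\N$ having an edge $xy$ with \emph{label} $z\geq z_0$ whenever $x+y=P(z)$. Loops are allowed and count as odd cycles. The label satisfies $\max(x,y)^{1/2d}\leq z<\max(x,y)$. An edge is \emph{inside} a set if its endpoints and its label belong to that set. Let $G$ be the graph on $R$ formed by the edges inside $R$. The \emph{top} of a path or cycle is its largest vertex.

\begin{proposition}\label{cycles}
Almost surely, all but finitely many odd cycles $C$ of $G$ have the following property. In the component of $G$ containing $C$, every vertex exceeds every label of $C$, and every other odd cycle has larger top than $C$.
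\end{proposition}

This gives the required colouring. Delete the finitely many edges of the exceptional cycles. Each component now has at most one odd cycle, and we colour the components in order of their least vertices. A bipartite component is coloured properly. In any other component, choose an edge of the odd cycle. Its label $z$ has already been coloured. Without this edge the component is bipartite, and we take the proper colouring in which the endpoints of the edge have the colour opposite to $z$. Only the deleted edges can give monochromatic solutions.

The proof of Proposition \ref{cycles} is a first moment calculation. Some care is needed because one integer may occur in several roles. Put $c(\eta):=\alpha\eta/4d$, and set
\[ \eta_1:=\frac\alpha4,\quad \zeta:=\frac{c(\eta_1)}2,\quad \theta:=\frac{\alpha}{16d},\quad \eta_2:=\frac{\theta\eta_1}{d},\quad \gamma:=\frac{c(\eta_2)}4.\]
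The letters $Y$ and $m$ denote large powers of $2$. By the Borel--Cantelli lemma, we may disregard events whose probability is at most a fixed negative power of $Y$ or $m$.

\begin{lemma}\label{schur}
If $\lambda$ is small enough then, for every $v\in\N$,
\[ \sum_{z\geq z_0:\,P(z)>v}p(z)\,p(P(z)-v)\,(P(z)-v)^{-\gamma}\leq\tfrac18v^{-\gamma}.\]
\end{lemma}
\begin{proof}
The terms with $P(z)>2v$ contribute $\ll\lambda^2\sum_{z\gg v^{1/d}}z^{-1-d\gamma}\ll\lambda^2v^{-\gamma}$. In the other terms $z\asymp v^{1/d}$, and the values $P(z)-v$ have gaps $\gg v^{1-1/d}$. The smallest value contributes $\ll\lambda^2v^{-\alpha/d}$, and the rest contribute
\[ \ll\lambda^2v^{-\alpha/d}\sum_{1\leq j\ll v^{1/d}}(jv^{1-1/d})^{-\alpha-\gamma}\ll\lambda^2v^{-\gamma}.\qedhere\]
\end{proof}

A \emph{route} from a finite set $F_0$ consists of two walks in $\Gamma$, traversed in turn. Each walk starts in $F_0$, repeats no edge, and may be empty. As we go, we record the set $F$ consisting of $F_0$ and all vertices and labels met so far. A step from $v$ with label $z$ leads to $v'=P(z)-v$, and replaces $F$ by $F'=F\cup\{z,v'\}$. Call the step \emph{regular} if
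\begin{enumerate}
\item[(R1)] $|F'|=|F|+2$;
\item[(R2)] $vv'$ is the only edge inside $F'$ which is not inside $F$;
\item[(R3)] $v'-u\neq P(z_1)-P(z_2)$ whenever $u\in F$, $z_1,z_2\in F'$ and $z_1\neq z$.
\end{enumerate}
Call it \emph{idle} if $F'=F$, and \emph{singular} if it is neither regular nor idle.

Given $F$ and $v$, only $O(|F|^3)$ labels give a step that is not regular. Indeed, (R1) fails for $O(|F|)$ labels. When (R1) holds, a failure of (R2) or (R3) is one of $O(|F|^3)$ polynomial equations in $z$, obtained by replacing each variable by $z$, by $P(z)-v$ or by an element of $F$. It suffices to see that none is an identity. In (R2) the equation is $x+y=P(z')$. If $z'=v'$, its right side has degree $d^2>d$. If $z'\in F$, its right side is constant and its left side is not. If $z'=z$, it is an identity only when $\{x,y\}=\{v,v'\}$. In (R3) we must have $z_1\neq z_2$. The right side then has degree $d^2$, or is constant, or is a constant minus $P(z)$, while the left side is $P(z)$ plus a constant.

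Condition (R2) has two further consequences. First, an idle step never directly follows a regular step of the same walk. Second, if a route repeats no edge and its first non-regular step is idle, then that step uses an edge inside $F_0$. There is no such edge when $|F_0|=1$.

\begin{lemma}\label{routes}
Let $\eta_2\leq\eta<1$ and $\ell:=(\log Y)^2$. Consider routes from $F_0$ in which every step ends in $[Y^\eta,Y]$. Summing over their final sets $F$ with $|F|\leq\ell+2$, we have
\[ \sum_F2^{|F\setminus F_0|}p(F\setminus F_0)\leq Y^{3\gamma}.\]
The sets arising from routes with a singular step contribute at most $Y^{-c(\eta)}$.
\end{lemma}
\begin{proof}
Suppose that there are $j$ singular steps. Together with the change of walk, they cut the route into $j+2$ stretches. Each stretch consists of some idle steps, which do not alter $F$, followed by a run of regular steps. There are $O(\ell)$ choices for the start of the run. By Lemma \ref{schur}, the product of the new probabilities, summed over runs of length $n$ from a given start, is at most $8^{-n}Y^\gamma$. Allowing for the weight $4^n$, a stretch contributes a factor $O(\ell Y^\gamma)$.

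A singular step can be chosen in $O(\ell^4)$ ways, and introduces a new integer of size at least $Y^{\eta/2d}$. It therefore contributes a factor $O(\ell^4Y^{-2c(\eta)})$. Our sum is at most
\[ \sum_{j\geq0}(j+1)\,O(\ell Y^\gamma)^{j+2}\,O(\ell^4Y^{-2c(\eta)})^j.\]
Since $\gamma\leq c(\eta)/4$, both claims follow.
\end{proof}

Stop a route when $|F|$ first exceeds $\ell$. The lemma shows that, with probability $1-O(2^{-\ell}Y^3)$, all such routes in $G$ from sets $F_0\subset[1,Y]$ with $|F_0|\leq2$ have $|F|\leq\ell$. We assume this from now on.

\begin{lemma}\label{narrow}
Almost surely, the following hold for all large $Y$.
\begin{enumerate}
\item No path of $G$ with top in $(Y/2,Y]$ has both ends below $Y^{\eta_1}$.
\item Every cycle of $G$ with top in $(Y/2,Y]$ lies above $Y^{1/d+\zeta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a counterexample to either part, the top $y$ has distinct neighbours $x_1,x_2<y$. The labels $z_1,z_2$ of the corresponding edges satisfy
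\begin{equation}\label{top} x_1-x_2=P(z_1)-P(z_2).\end{equation}
The difference $z_1-z_2$ divides $x_1-x_2$, and each value of it allows at most $d-1$ values of $z_2$. So $x_1$ and $x_2$ leave $Y^{o(1)}$ choices for $y$.

For (1), move away from $y$ in each direction until first reaching vertices $u_1,u_2<Y^{\eta_1}$. Retracing these steps gives a route from $\{u_1,u_2\}$ to $x_1$ and $x_2$. Its final set $F$ lies below $y$, and given $F$ there are at most $\ell^2$ choices for $x_1,x_2$. Since $p(y)\ll Y^{-\alpha}$, Lemma \ref{routes} bounds the probability by $Y^{2\eta_1+3\gamma-\alpha+o(1)}$, which suffices. The same argument excludes cycles with a vertex below $Y^{\eta_1}$.

For (2), suppose then that the cycle lies in $[Y^{\eta_1},Y]$ and has a vertex $u\leq Y^{1/d+\zeta}$. We may assume that $x_1\neq u$. Take the route from $\{u\}$ which follows the cycle first to $x_2$ and then, in the other direction, to $x_1$, avoiding $y$. We have $\sum_up(u)\ll Y^{\alpha+\zeta}$. Routes with a singular step therefore contribute probability at most $Y^{\zeta-c(\eta_1)+o(1)}$. In any other route all steps are regular. Applying (R3) to the last step and to \eqref{top}, we see that one of $z_1,z_2$ lies outside $F$. This saves a further factor $O(Y^{-\alpha/d})$, giving probability at most $Y^{\zeta+3\gamma-\alpha/d+o(1)}$. Both exponents are negative.
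\end{proof}

Let $\mathcal C_m$ be the set of odd cycles of $\Gamma$ with least vertex in $[m,2m)$, top at most $m^d$, labels at most $m^{1-\zeta}$, and length at most $(\log m)^3$. Since $1/(1+d\zeta)<1-\zeta$, Lemma \ref{narrow} and our bound on $|F|$ show that all but finitely many odd cycles of $G$ belong to some $\mathcal C_m$. Write $F(C)$ for the set of vertices and labels of $C$. Call $C$ \emph{clean} if every edge inside $F(C)$ with an endpoint on $C$ is an edge of $C$.

\begin{lemma}\label{odd}
We have $\sum_{C\in\mathcal C_m}p(F(C))\ll1$. The cycles which are not clean contribute $O(m^{-\alpha/2})$.
\end{lemma}
\begin{proof}
Let $C$ have vertices $v_0,\dots,v_k=v_0$, with $v_0$ the least, and write $v_{j-1}+v_j=P(z_j)$. Since $k$ is odd, the labels determine the vertices: $v_1,\dots,v_k$ are linearly independent expressions of the form $\frac12\sum_j\pm P(z_j)$.

Regard $z_1,\dots,z_k$ as indeterminates for a moment. Consider the polynomials $z_i-z_j$ with $i<j$, and the polynomials $v_i+u-P(z')$ with $u,z'\in\{v_1,\dots,v_k,z_1,\dots,z_k\}$, omitting those which describe the edges of $C$. All of these are nonzero. Indeed, if $z'$ is a vertex then the degree is $d^2$. If $z'=z_l$ and $u$ is a label then $z_l^d$ has nonzero coefficient. If $z'=z_l$ and $u$ is a vertex then linear independence applies.

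Now substitute the actual labels in order. Call $j$ \emph{special} if one of these polynomials first becomes identically zero when $z_j$ is substituted. Given $z_1,\dots,z_{j-1}$, this happens for $O(k^3)$ values of $z_j$. If $z_j$ repeats an earlier label then $j$ is special, and a cycle which is not clean has a special index.

Put $v'_0:=m$ and $v'_j:=P(z_j)-v'_{j-1}$. Unlike $v_j$, the number $v'_j$ depends only on $z_1,\dots,z_j$. We have $|v'_j-v_j|=v_0-m\leq v_j/2$, so $p(v_j)\leq2p(v'_j)$ and $v'_k\leq3m$. The vertices are distinct and exceed the labels, and hence
\[ p(F(C))\leq3\prod_{j=1}^k2\,\omega_j\,p(v'_j)\Big(\frac{v'_{j-1}}{v'_j}\Big)^\gamma,\]
where $\omega_j=1$ for special $j$ and $\omega_j=p(z_j)$ otherwise. Sum the $j$th factor over $z_j$, with the earlier labels fixed. The non-special values give at most $\frac14$, by Lemma \ref{schur}. The special values give $O(k^3m^{-\alpha+d\gamma})\leq m^{-\alpha/2}$, because every $v'_i$ lies in $[m/2,2m^d]$. Summing over $k$ proves both claims.
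\end{proof}

\begin{proof}[Proof of Proposition \ref{cycles}]
By Lemma \ref{odd} we need only consider clean cycles $C\in\mathcal C_m$. Put $Y:=m^{d/\eta_1}$. By Lemma \ref{narrow}(1), a path of $G$ with both ends at most $m^d$ has top at most $Y$.

Suppose that $C$ lacks the stated property. Then there is a nonempty walk in $G$ which starts on $C$, stays in $[1,Y]$, and uses distinct edges not belonging to $C$. Its last vertex $u$ either is at most $m^{1-\zeta}$, or lies on $C$, or was visited earlier. To find it, follow a shortest path to the offending vertex or cycle, and then go round that cycle if there is one. If the other cycle meets $C$, follow instead a portion of it which leaves $C$ and returns. We stop the walk at the first admissible $u$, and distinguish three cases.

Suppose that $u<m^\theta$. Reverse the walk and continue once round $C$. This is a route from $\{u\}$ whose steps end in $[m^{1/2},Y]$. Its last step is not regular, so it has a singular step. By Lemma \ref{routes}, this case has probability at most $m^{\theta-\alpha/8d}=m^{-\theta}$.

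Suppose that $u\geq m^\theta=Y^{\eta_2}$ and that the walk, as a route from $F(C)$, has a singular step. Its final set has size at most $\ell$, since $C$ and the walk together form a route from one vertex. By Lemmas \ref{routes} and \ref{odd}, this case has probability $O(Y^{-c(\eta_2)})$.

In the remaining case there is no singular step. The first step is not idle, since $C$ is clean, and so all steps are regular. Thus $u$ is new, which forces $u\leq m^{1-\zeta}$. The walk starts at one of at most $(\log m)^3$ vertices, each at least $m$. By Lemmas \ref{schur} and \ref{odd}, this case has probability $\ll(\log m)^3m^{-\zeta\gamma}$.
\end{proof}

\section{Results from the literature}\label{sec4}

We turn to the Ramsey statements, for which we need some standard tools. The first is Vinogradov's mean value theorem with many variables \cite[Chapter 7]{vaughan}. The general case follows from the case $h_1=\dots=h_d=0$ by orthogonality.

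\begin{proposition}\label{vino}
Fix $s$ sufficiently large in terms of $d$. Uniformly in $h_1,\dots,h_d$, the system $\sum_{i=1}^s(y_i^j-y_{s+i}^j)=h_j$, $1\leq j\leq d$, has $O_s(Q^{2s-d(d+1)/2})$ integer solutions in $[1,Q]^{2s}$.
\end{proposition}

The next is a weak form of a theorem of Lev \cite{lev}, which refines work of S\'ark\"ozy.

\begin{proposition}\label{lev}
For every $c>0$ there is $h\in\N$ with the following property. If $S\subset\{0,\dots,l\}$ contains $0$ and $l$, has greatest common divisor $1$, and satisfies $|S|\geq cl$, then $hS$ contains $l$ consecutive integers.
\end{proposition}

We use Chernoff's bounds: a sum $N$ of independent indicators with mean $\mu$ satisfies $\Prob(|N-\mu|\geq\mu/2)\leq2e^{-\mu/12}$, and $\Prob(N\geq x)\leq e^{-x}$ for $x\geq7\mu$. We also use the following case of Talagrand's inequality. It applies because one vertex changes the matching number by at most $1$, and a matching of size $j$ is certified by $2j$ vertices. For both results see \cite[Chapter 2]{jlr}.

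\begin{proposition}\label{tal}
Select the vertices of a finite graph independently, and let $\nu$ be the size of the largest matching among the selected vertices. Then $\Prob(\nu\leq\frac12\E\nu)\ll e^{-c\E\nu}$, with absolute constants.
\end{proposition}

Last comes the graph container lemma of Kleitman and Winston and of Sapozhenko; see \cite{samotij}.

\begin{lemma}\label{cont}
Take a graph on a finite set $V$, with loops allowed, and let $\Delta>0$. To each $S\subset V$ one can assign a set $B(S)\subset V$ in which every vertex has fewer than $\Delta$ neighbours. This can be done so that every independent set $I$ satisfies $S\subset I\subset B(S)$ for some $S$ with $|S|\leq|V|/\Delta$.
\end{lemma}
\begin{proof}
Let $B(S)$ consist of the vertices outside the neighbourhood $N(S)$ which have fewer than $\Delta$ neighbours outside $N(S)$. Starting from $S=\emptyset$, add elements of $I\setminus B(S)$ to $S$ one at a time while this is possible. Each addition enlarges $N(S)$ by at least $\Delta$.
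\end{proof}

\section{Two sets with few polynomial sums}\label{sec5}

Let $q$ be the greatest common divisor of the numbers $P(z)-P(0)$. Since $P$ takes an even value, there is $r$ such that $P(z)\equiv2r\pmod q$ for all $z$. For a set $B$ of integers, write $B^*:=\{n\in B:n\equiv r\pmod q\}$.

It is convenient to use the logarithmic scale $\tau(n):=\log(\kappa n)$, where $\kappa:=(a/2)^{1/(d-1)}$. Then $\tau(P(z)/2)=d\tau(z)+o(1)$. Fix $w>0$, small in terms of $P$, and for real $t$ put
\[ W_t:=\{n\in\N:|\tau(n)-t|\leq w\},\qquad M_t:=e^t/\kappa.\]
When $t$ is understood, we write
\[ M:=M_t,\qquad X:=aM^d=2M_{dt},\qquad L:=wX,\qquad V:=[L,X]\cap\N.\]
Thus $P(z)=X+O(L)$ on $W_t$. It is important that implied constants do not depend on $w$ or $\lambda$.

As $t$ runs over a unit interval, $W_t$ takes $O(M)$ values. Any other events that we consider involve only $M^{O(1)}$ distinct choices of intervals of integers. We may therefore apply the Borel--Cantelli lemma although $t$ is continuous. For example, almost surely $R\cap W_t$ has $\asymp wMp(M)$ elements in each residue class to a bounded modulus, for all large $t$.

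In this section $Z$ is either $W_t$ or $R\cap W_t$. The results hold for all large $t$, almost surely in the second case. We fix $s\geq3d+9$ for which Proposition \ref{vino} holds.

\begin{lemma}\label{rich}
If $Z'\subset Z$ and $|Z'|\geq|Z|/4$, then $|sP(Z')|\gg L$.
\end{lemma}
\begin{proof}
Put $f(\vartheta):=\sum_{z\in Z}e^{2\pi i\vartheta P(z)}$. Then $\|f\|_{2s}^{2s}$ counts the solutions in $Z$ of $\sum_{i=1}^s(P(z_i)-P(z_{s+i}))=0$. By Cauchy--Schwarz, it is enough to show that $\|f\|_{2s}^{2s}\ll|Z|^{2s}/L$.

Suppose first that $Z=W_t=\{b+1,\dots,b+Q\}$, so that $Q\asymp wM$. Write $z_i=b+y_i$ and define $h_j$ as in Proposition \ref{vino}. The equation becomes $\sum_{j=1}^dP^{(j)}(b)h_j/j!=0$, with $|h_j|\leq sQ^j$. Once $h_2,\dots,h_{d-1}$ are chosen, $h_1$ lies in an interval of length $O(Q^d/M^{d-1})$, and it determines $h_d$. The number of solutions is therefore
\[ \ll Q^{d(d+1)/2-1}M^{1-d}\cdot Q^{2s-d(d+1)/2}\ll Q^{2s}/L.\]

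Now let $Z=R\cap W_t$. The coefficients of $\E f$ lie in $[0,2p(M)]$, so the first case gives $\|\E f\|_{2s}^{2s}\ll(p(M)Q)^{2s}/L$. By independence, $\E\|f-\E f\|_{2s}^{2s}\ll M^s$. Hence $\|f-\E f\|_{2s}^{2s}\leq M^{s+2}$ with probability $1-O(M^{-2})$. This is acceptable, since $(p(M)Q)^{2s}/L\gg_{w,\lambda}M^{4s/3-d}\geq M^{s+3}$.
\end{proof}

\begin{lemma}\label{shifts}
There are constants $\eps_0,C_1>0$, depending only on $P$, with the following property. Let $Z_+,Z_-\subset Z$ be nonempty, with $|Z_+\cup Z_-|\geq(1-\eps_0)|Z|$. After possibly interchanging the signs, every multiple $g$ of $q$ in $[C_1L,X]$ is a sum of $O(1/w)$ elements of $H:=P(Z_-)-P(Z_+)$, with all partial sums in $[-C_1L,g+C_1L]$.
\end{lemma}
\begin{proof}
The set $S:=s(H\cup\{0\})$ consists of integers of size $O(L)$. Applying Lemma \ref{rich} to the larger of $Z_+,Z_-$ gives $|S|\gg L$. Hence $q':=\gcd H$ is bounded, and some $h_0\in H$ has $|h_0|\gg L$. We choose the signs so that $h_0>0$.

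The polynomial $P$ is constant modulo $q'$ on $Z_+\cup Z_-$. If $\eps_0$ is small, this set meets every residue class modulo $q'$, and so $q'=q$. Apply Proposition \ref{lev} to $(S-\min S)/q$. For some $h=O(1)$, the set $hS$ contains at least $h_0/q$ consecutive multiples of $q$. If $C_1$ is large, each $g$ as in the statement is therefore an element of $hS$ plus $O(1/w)$ copies of $h_0$.
\end{proof}

\begin{proposition}\label{threshold}
Let $Z_\pm$ be as in Lemma \ref{shifts}, and let $\eps>0$. Suppose that $B_+,B_-\subset V$ satisfy $|V\setminus(B_+\cup B_-)|\leq\eps X$ and
\[ |B_\sigma\cap(P(z)-B_\sigma)|\leq\eps X\qquad(\sigma=\pm,\ z\in Z_\sigma).\]
Then, for a constant $C_2$ and some sign $\sigma$, the set
\[ D:=\big(B_\sigma^*\cap[C_2L,\tfrac12X-C_2L]\big)\cup\big(B_{-\sigma}^*\cap[\tfrac12X+C_2L,X-C_2L]\big)\]
has size $O(\eps X/w^2)$.
\end{proposition}
\begin{proof}
We may assume that $\eps\leq w^2$. Choose the signs as in Lemma \ref{shifts}; we will take $\sigma=+$.

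Let $h=P(z_-)-P(z_+)\in H$. Let $u\in B_+$ be at least a suitable constant multiple of $L$ away from $0$ and $X$, and put $u':=P(z_+)-u$. Then $u'$ and $u+h=P(z_-)-u'$ lie in $V$. Discarding at most $\eps X$ values of $u$ at each stage, we find in turn that
\[ u'\notin B_+,\qquad u'\in B_-,\qquad u+h\notin B_-,\qquad u+h\in B_+.\]
Put $I:=[C_3L,X-C_3L]\cap\N$, with $C_3$ large. We chain these implications using Lemma \ref{shifts}, and sum over $g$. This gives
\[ \#\{(u,v):u\in I^*\cap B_+,\ v\in I^*\setminus B_+,\ v\geq u+C_1L\}\ll\eps X^2/w.\]

The reflection $v\mapsto P(z_+)-v$ preserves the set of elements of $I^*$ within $L$ of $P(z_+)/2$. By hypothesis, $\gg L$ of these elements must lie outside $B_+$. Taking them as $v$, we obtain
\[ |B_+^*\cap[C_4L,\tfrac12X-C_4L]|\ll\eps X/w^2\]
for a large constant $C_4$. Finally, let $C_2$ be large compared with $C_4$. The reflection $v\mapsto P(z_-)-v$ maps all but at most $2\eps X$ elements of $B_-^*\cap[\frac12X+C_2L,X-C_2L]$ into the set just bounded.
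\end{proof}

\section{Pure and mixed scales}\label{sec6}

Let $A$ be $R$, or else $\N\setminus E$ with $E$ of small upper density. Call a $2$-colouring of $A$ \emph{good} if $\min(x,y,z)$ is bounded over its monochromatic solutions. Let $\rho_0\leq\frac1{20}$ be a positive constant, depending only on $P$, which we specify below.

We say that $t$ is \emph{pure of colour $\sigma$} if the proportion of $A\cap W_t^*$ having colour $-\sigma$ is less than $\rho_0$. This proportion is then the \emph{impurity} of $t$. A point which is not pure is \emph{mixed}. An interval is pure of colour $\sigma$ if all its points are. The proportions are step functions of $t$ with jumps $o(1)$, so there is a mixed point between any two large pure points of opposite colours.

\begin{proposition}\label{scales}
Suppose either that $A=R$ and $\lambda$ is large in terms of $w$, or that $A=\N\setminus E$ and the upper density of $E$ is small in terms of $w$. Then, almost surely in the first case, every good colouring satisfies the following for all large $t$.
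\begin{enumerate}
\item If $[dt-dw,dt+dw]$ is pure of colour $\sigma$, with all impurities at most $\rho$, then at most $\frac12\rho|A\cap W_t^*|$ elements of $A\cap W_t$ have colour $\sigma$.
\item If $t$ is mixed then, for some $\sigma$, the interval $[dt+\log(Kw),dt-Kw]$ is pure of colour $-\sigma$ and the interval $[dt+Kw,dt+\log2-Kw]$ is pure of colour $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of \textup{(1)}]
The set $W_t$ is covered by the $2d+1$ sets
\[ U:=\{z\in\N:|d\tau(z)-t'|\leq w/2\},\qquad t'=dt+jw,\quad j\in\Z,\ |j|\leq d.\]
Fix one of them and put $n:=|W_{t'}^*|$. If $z\in U$ then $\tau(P(z)/2)$ is within $w/2+o(1)$ of $t'$. So $W_{t'}^*$ contains at least $n/5$ disjoint pairs with sum $P(z)$. When $A=\N\setminus E$, one of these pairs is entirely of colour $\sigma$. No element of $U$ then has colour $\sigma$, and we are done.

Suppose that $A=R$, and put $\pi:=p(M_{t'})$. Take any $U'\subset U$ of size $k$, where $1\leq k\leq1/\pi$. The pairs with sum in $P(U')$ form a graph on $W_{t'}^*$ with at least $kn/5$ edges and maximum degree at most $k$. Each edge is an isolated edge of the subgraph induced by $R$ with probability at least $(\pi/2)^2(1-2\pi)^{2k}\gg\pi^2$. The matching number $\nu$ of this subgraph therefore has mean $\gg k\pi^2n$.

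Now $\pi^2n\gg_{w,\lambda}M_{t'}^{1/3}$, and there are at most $M_{t'}^k$ choices for $U'$. By Proposition \ref{tal}, almost surely
\[ \nu\geq c_1k\pi|R\cap W_{t'}^*|\]
for all large $t'$ and all such $U'$. Here $c_1>0$ depends only on $P$. We set $\rho_0:=\min(c_1/2,1/20)$.

If $U'$ consists of elements of colour $\sigma$, each edge of the matching has an endpoint of colour $-\sigma$. Thus $c_1k\pi$ is at most the impurity of $t'$. This rules out $k=\lfloor1/\pi\rfloor$, so we may take $U'$ to be all the elements of $U$ of colour $\sigma$. There are therefore at most $\rho/(c_1\pi)$ of them. Finally,
\[ \pi|R\cap W_t^*|\gg\lambda^2wM^{1-\alpha-d\alpha}=\lambda^2w,\]
and the claim follows when $\lambda^2w$ is large.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
Take $K$ large compared with $C_2$. For $t'$ in either interval of (2), the set $W_{t'}$ lies in the corresponding interval of Proposition \ref{threshold}, and $|W_{t'}^*|\gg w^2X$. When $A=\N\setminus E$, we apply that proposition with $Z_\pm$ and $B_\pm$ the colour classes in $W_t$ and $V$, and the result follows.

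Suppose that $A=R$. Choose $\eps$ small in terms of $w$, and now put $\pi:=p(X)$, so that $\pi\leq p(v)\leq\pi/w$ on $V$. Condition on $Z=R\cap W_t$, which is independent of $R\cap V$. We may assume that $Z$ satisfies the conclusions of Section \ref{sec5}.

Consider a good colouring for which $t$ is mixed. For each sign $\sigma$, join $u,v\in V$ if $u+v=P(z)$ for some $z\in Z$ of colour $\sigma$. The elements of $R\cap V$ of colour $\sigma$ are independent in this graph. Lemma \ref{cont}, with $\Delta=\eps^2|Z|$, gives a subset $S_\sigma$ of them and a set $B_\sigma$ containing them. Since $\pi|Z|\gg\lambda^2w$, the set $S:=S_+\cup S_-$ satisfies
\[ |S|\leq\xi\pi X,\qquad\text{where }\xi\asymp(\eps^2\lambda^2w)^{-1}.\]

The sum of $|B_\sigma\cap(P(z)-B_\sigma)|$ over $z\in Z$ of colour $\sigma$ is at most $\eps^2|Z|X$. Hence all but at most $\eps|Z|$ of its terms are at most $\eps X$. Let $Z_\sigma$ be the set of $z$ giving these terms. Each colour occurs $\gg|Z|$ times in $Z$, because $t$ is mixed. So $Z_\pm$ satisfy the hypotheses of Lemma \ref{shifts}.

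The sets $B_\pm$ and $Z_\pm$ are determined by the colouring of $Z$ and the pair $(S_+,S_-)$, and $S\subset B_+\cup B_-$. Fix these data and condition on $S\subset R$. If $|V\setminus(B_+\cup B_-)|>\eps X$, then $R\cap V\subset B_+\cup B_-$ has probability at most $e^{-\eps\pi X}$. Otherwise Proposition \ref{threshold} supplies a sign $\sigma$ and a set $D$, determined by the data, with $\sum_{v\in D}p(v)\ll\eps\pi X/w^3$. By Chernoff's bound, $|(R\cap D)\setminus S|\geq\eps^{1/2}\pi X$ then has probability at most $e^{-\eps\pi X}$.

We now sum over the data. There are $2^{|Z|}=e^{o(\pi X)}$ colourings of $Z$. Summing over disjoint pairs $(S_+,S_-)$ with $|S|\leq\xi\pi X$, we have
\[ \sum p(S)\leq\xi^{-\xi\pi X}\prod_{v\in V}(1+2\xi p(v))\leq\exp\big((\xi\log(1/\xi)+2\xi/w)\pi X\big).\]
If $\lambda$ is large, the total probability of the unlikely events above is therefore at most $e^{-\eps\pi X/2}$.

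Thus almost surely, for large $t$, every colouring under consideration has a set $D$ with $|R\cap D|\leq(\eps^{1/2}+\xi)\pi X$. For $t'$ as in (2), all elements of $R\cap W_{t'}^*$ of the wrong colour lie in $D$. Since $|R\cap W_{t'}^*|\gg w^2\pi X$, they form a proportion less than $\rho_0$.
\end{proof}

\section{Proof of the main theorems}\label{sec7}

The two parts of Proposition \ref{scales} combine to give a statement with no exceptional elements.

\begin{proposition}\label{rigid}
Suppose that a colouring of $A$ satisfies \textup{(1)} and \textup{(2)} of Proposition \ref{scales} for all large $t$. Then, for some $\beta=O(w^{1/d})$, there are arbitrarily large $M$ such that all elements of $A$ in
\begin{equation}\label{two}
[\beta M,(1-\beta)M]\ \cup\ [(\tfrac12+\beta)aM^d,(1-\beta)aM^d]
\end{equation}
have the same colour.
\end{proposition}
\begin{proof}
All points in this proof are large. By (1), if $[t_1,t_2]$ is pure of one colour then $[t_1/d+w,t_2/d-w]$ is pure of the other. In particular there are arbitrarily large mixed points.

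Let $t$ be mixed, with $\sigma$ as in (2). Then both of the intervals
\begin{equation}\label{pure}
[t+\tfrac1d\log(Kw)+w,\ t-(K+1)w],\qquad[dt+Kw,\ dt+\log2-Kw]
\end{equation}
are pure of colour $\sigma$, while $[t+(K+1)w,\,t+\frac1d\log2-(K+1)w]$ is pure of colour $-\sigma$. Applying (1) again, we see that the points $t/d\pm(K+2)w$ are pure of opposite colours. Hence there is a mixed point within $(K+2)w$ of $t/d$.

Put $K':=2K+6$, and call a point \emph{remote} if no mixed point lies within $K'w$ of it. If $t$ is remote then so is every point of $[dt-dw,dt+dw]$. Otherwise there would be a mixed point within $(K'+d)w$ of $dt$, and so another within $(K'/d+K+3)w\leq K'w$ of $t$. In particular, this interval is pure of a single colour.

Let $\rho$ be the supremum of the impurities of remote points $t\geq t_0$, where $t_0$ is large. By (1) and the last paragraph, $\rho\leq\rho/2$. Therefore $\rho=0$. A further application of (1) shows that, for remote $t\geq t_0$, every element of $A\cap W_t$ has the colour of $t$.

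Finally, take a large mixed $t$ and remove a length $K'w$ from each end of the two intervals \eqref{pure}. The remaining points are remote and of colour $\sigma$. This gives the result with $M=M_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $J:=[(2/3)^{1/d}M,(3/4)^{1/d}M]$. Fix $w$ so small that $x$, $z$ and $P(z)-x$ all lie in \eqref{two} whenever $x,z\in J$ and $M$ is large. Consecutive values of $P$ on $J$ differ by $\gg M$, so any integer has $O(1)$ representations as $P(z)-x$ with $x,z\in J$.

Take $\lambda$ large. Almost surely, for large $M$, the pairs $x,z\in R\cap J$ give $\gg M^{2-2\alpha}$ distinct values $P(z)-x$. Conditionally on $R\cap J$, these belong to $R$ independently, each with probability $\gg M^{-d\alpha}$. The probability that none does is at most $\exp(-cM^{1-\alpha})$ for some $c>0$. Hence, almost surely, $R$ has a solution within \eqref{two} for every large $M$. By Propositions \ref{scales} and \ref{rigid}, $R$ almost surely has no good colouring, that is, it is $2$-Ramsey.

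Small $\lambda$ were dealt with in Section \ref{sec3}. The property of being $2$-Ramsey is measurable by compactness, and is unaffected by changing finitely many elements. By Kolmogorov's zero-one law it has probability $0$ or $1$ for each $\lambda$. This probability is nondecreasing in $\lambda$, and the existence of $\lambda_c\in(0,\infty)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{delete}]
Only the lower bounds remain. Suppose that $\N\setminus E$ has a good colouring, and that $\delta:=\limsup n^{-2/d}|E\cap[1,n]|$ is finite.

If $d=2$, take $w$ and $J$ as in the previous proof, and suppose that $\delta$ is small. Then Proposition \ref{rigid} applies. For the $M$ it provides, the $\gg M^2$ values $P(z)-x$ with $x,z\in J\setminus E$ all lie in $E\cap[1,aM^2]$. This is impossible if $\delta$ is small enough in terms of $P$.

If $d\geq3$ then $E$ has density zero, so Proposition \ref{rigid} applies with $\beta$ as small as we please. Consider the pairs $x,z\notin E$ with
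\[ \beta M\leq x\leq(1-\beta)M,\qquad(2^{-1/d}+2\beta)M\leq z\leq(1-2\beta)M.\]
There are $(1-2^{-1/d}-O(\beta))M^2$ of them. The values $P(z)-x$ are distinct, since consecutive values of $P$ now differ by $\gg M^2$. They lie in the second interval of \eqref{two}, and hence in $E\cap[1,aM^d]$. Therefore $\delta a^{2/d}\geq1-2^{-1/d}-O(\beta)$, and we let $\beta\to0$.
\end{proof}

\end{document}
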